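\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title{A short proof of the Differentiable Sphere Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The pinching problem asks how far the sectional curvatures of a compact manifold may spread before it ceases to be a spherical space form. The first result was obtained by H.E.~Rauch \cite{Rauch} in 1951. For simply connected manifolds, M.~Berger \cite{Berger} and W.~Klingenberg \cite{Klingenberg} showed that curvatures in the interval $(1,4]$ force the manifold to be a topological sphere. M.~Micallef and J.D.~Moore \cite{Micallef-Moore} later replaced this global hypothesis by a pointwise one. The smooth problem was solved in 2007 by S.~Brendle and R.~Schoen \cite{Brendle-Schoen}. In this paper we give a shorter proof of their theorem.

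Call a Riemannian manifold pointwise $1/4$-pinched if the smallest and largest sectional curvatures at each point satisfy $0 < K_{\max} < 4 \, K_{\min}$.

\begin{theorem}[Brendle and Schoen \cite{Brendle-Schoen}]
\label{sphere}
Every compact, pointwise $1/4$-pinched Riemannian manifold $M$ of dimension $n \geq 4$ carries a metric of constant positive curvature. In particular, it is diffeomorphic to a spherical space form.
\end{theorem}

The proof also gives their equivariant statement.

\begin{theorem}[Brendle and Schoen \cite{Brendle-Schoen}]
\label{equivariant}
Suppose in addition that $M$ is simply connected, and that a compact Lie group $G$ acts on $M$ by isometries. Then some diffeomorphism from $M$ to $S^n$ conjugates this action to one given by a homomorphism $G \to O(n+1)$.
\end{theorem}

The method is the Ricci flow $\frac{\partial}{\partial t} g = -2 \, \Ric$ of R.~Hamilton \cite{Hamilton1}, which G.~Huisken \cite{Huisken} applied to strongly pinched metrics in all dimensions. In 1986, Hamilton \cite{Hamilton2} reduced the convergence of the flow to a question about an ODE $\frac{d}{dt} R = Q(R)$ for algebraic curvature tensors. One has to enclose the initial curvature tensors in a pinching set, that is, an invariant convex set whose large elements have nearly constant curvature.

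Brendle and Schoen construct such a set in two stages. First, they prove that the ODE preserves nonnegative isotropic curvature, a fact found independently by H.~Nguyen \cite{Nguyen}, and apply this to $M \times \mathbb{R}^2$. L.~Ni and J.~Wolfson \cite{Ni-Wolfson} shortened this stage considerably by working with complex sectional curvature, and B.~Wilking \cite{Wilking} gave a Lie algebraic argument covering both conditions. Second, the resulting invariant cone is deformed to the ray of constant curvature tensors by the construction of C.~B\"ohm and B.~Wilking \cite{Bohm-Wilking}. In the shortest proofs known to us, this second stage contains most of the work. One computes how $Q$ transforms under a two-parameter family of linear maps. One then joins two families of cones, whose parameters are rational functions involving $n$, and estimates a curvature condition and a Ricci condition along each family. See \cite{Brendle-book} for an exposition, and \cite{Brendle-Tsiamis} for a recent development of the technique.

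Our simplification concerns the second stage. We use a single family of cones $C(b)$, $0 < b \leq \frac{1}{n}$, given by
\[R - b \, \Ric \owedge \id + \frac{b^2}{2} \, \scal \; \id \owedge \id \succeq 0, \qquad \Ric \geq b \, \scal \; \id.\]
Here $\succeq 0$ means nonnegative complex sectional curvature. In Section 2, we obtain what is needed about these cones from two identities in which every term has an evident sign (Proposition \ref{identities}). The general transformation formula is not used, and the only condition on the parameter is $0 < nb < 1$. The family ends at Einstein tensors, not at tensors of constant curvature. In Section 3, we show that a second family is nevertheless unnecessary. Once the asymptotic directions of the smallest invariant convex set containing the initial data are known to be Einstein, one quadratic inequality shows that they have constant curvature.

Several ideas are taken from earlier work. Deforming a cone by an equivariant linear map, while imposing a lower Ricci bound, is the idea of B\"ohm and Wilking. So is the use of a smallest invariant convex set and its asymptotic cone (\cite{Bohm-Wilking}, proof of Theorem 4.1). Lemma \ref{null.plane} is due to Ni and Wolfson, who follow N.~Mok \cite{Mok}, and Lemma \ref{product} appears in work of Brendle \cite{Brendle-surgery}. What we add is the choice of the cones $C(b)$, the identities they satisfy, and the removal of the second family. All of these lemmas are proved below. Apart from linear algebra, we quote only Berger's inequality and Hamilton's general theory of the flow, including his convergence criterion (Theorem \ref{criterion}). The earlier proofs rely on these as well.

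Section 4 translates the hypothesis into real terms. The outcome is the full convergence theorem of \cite{Brendle-Schoen}, from which Theorems \ref{sphere} and \ref{equivariant} are then deduced.

\begin{theorem}[Brendle and Schoen \cite{Brendle-Schoen}]
\label{convergence}
Suppose that the curvature tensor of a compact Riemannian manifold $(M,g_0)$ of dimension $n \geq 4$ satisfies
\begin{equation}
\label{four.frame}
R_{1313} + \lambda^2 \, R_{1414} + \mu^2 \, R_{2323} + \lambda^2\mu^2 \, R_{2424} - 2\lambda\mu \, R_{1234} > 0
\end{equation}
in every orthonormal four-frame, whenever $\lambda,\mu \in [-1,1]$. Then the volume-normalized Ricci flow starting at $g_0$ is defined for all $t \geq 0$, and it converges smoothly to a metric of constant positive curvature.
\end{theorem}

\section{A family of invariant curvature conditions}

Throughout, $n \geq 4$, and all curvature tensors are algebraic curvature tensors on $\mathbb{R}^n$. The Hamilton ODE is $\frac{d}{dt} R = Q(R)$, where
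\[Q(R)_{ijkl} = \sum_{p,q} \big ( R_{ijpq} \, R_{klpq} + 2 \, R_{ipkq} \, R_{jplq} - 2 \, R_{iplq} \, R_{jpkq} \big ).\]
We write $Q(R,T)$ for the symmetric bilinear map with $Q(R,R) = Q(R)$. For symmetric bilinear forms $A$ and $B$, put
\begin{align*}
(A \owedge B)_{ijkl} &= A_{ik} \, B_{jl} - A_{il} \, B_{jk} - A_{jk} \, B_{il} + A_{jl} \, B_{ik}, \\
(R * A)_{ik} &= \sum_{p,q} R_{ipkq} \, A_{pq}.
\end{align*}
Thus $R * \id = \Ric$, and $I = \frac{1}{2} \, \id \owedge \id$ has constant curvature $1$. We recall the standard formulas
\begin{equation}
\label{traces}
\Ric(Q(R)) = 2 \, R * \Ric, \qquad \scal(Q(R)) = 2 \, |\Ric|^2.
\end{equation}
They follow by contracting the definition of $Q$, since the first Bianchi identity gives $2 \sum_{j,p,q} R_{ipjq} \, R_{jpkq} = \sum_{j,p,q} R_{ipjq} \, R_{kpjq}$.

Extend $R$ to a complex multilinear form on $\mathbb{C}^n$. The complex sectional curvature of a complex two-plane $\pi \subset \mathbb{C}^n$ is the real number
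\[K(R,\pi) = R(z,w,\bar{z},\bar{w}),\]
where $\{z,w\}$ is any unitary basis of $\pi$. We write $R \succeq 0$ if $K(R,\pi) \geq 0$ for all $\pi$, and $R \succ 0$ if $K(R,\pi) > 0$ for all $\pi$. The ordinary sectional curvatures are among these numbers.

We call $R$ diagonal in an orthonormal basis if $R_{ijkl} = 0$ unless $\{i,j\} = \{k,l\}$. In this case $K(R,\pi) = \sum_{i<j} R_{ijij} \, |z_i w_j - z_j w_i|^2$ is a convex combination of the entries $R_{ijij}$, $i<j$. If $A$ and $B$ are diagonal, then so is $A \owedge B$, with entries $A_{ii} B_{jj} + A_{jj} B_{ii}$.

\begin{lemma}[Ni and Wolfson \cite{Ni-Wolfson}]
\label{null.plane}
If $S \succeq 0$ and $K(S,\pi) = 0$, then $K(Q(S),\pi) \geq 0$.
\end{lemma}

\textbf{Proof.}
Let $\{z,w\}$ be a unitary basis of $\pi$. The Hermitian form $H(\varphi,\psi) = S(\varphi,\bar{\psi})$ on $\wedge^2 \mathbb{C}^n$ is nonnegative on decomposable two-vectors, and $H(z \wedge w,z \wedge w) = 0$. Given $x,y \in \mathbb{C}^n$, put $\eta = x \wedge w + z \wedge y$. Evaluate $H$ on
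\[(z + tx) \wedge (w + ty) = z \wedge w + t \, \eta + t^2 \, x \wedge y\]
and average over the circle $\{t \in \mathbb{C}: |t| = r\}$. This gives
\[r^2 \, H(\eta,\eta) + r^4 \, H(x \wedge y,x \wedge y) \geq 0.\]
Dividing by $r^2$ and letting $r \to 0$, we see that $H$ is positive semi-definite on $V = z \wedge \mathbb{C}^n + w \wedge \mathbb{C}^n$. Hence $H \otimes H$ is positive semi-definite on $V \otimes V$. For
\[\xi = \sum_p \big [ (z \wedge e_p) \otimes (w \wedge e_p) - (w \wedge e_p) \otimes (z \wedge e_p) \big ] \in V \otimes V,\]
the definition of $Q$ reads
\[Q(S)(z,w,\bar{z},\bar{w}) = \sum_{p,q} |S(z,w,e_p,e_q)|^2 + (H \otimes H)(\xi,\xi).\]
Both terms are nonnegative. \qed \\

\begin{lemma}[cf. Brendle \cite{Brendle-surgery}]
\label{product}
For every symmetric bilinear form $h$,
\[Q(R,h \owedge \id) = (R * h) \owedge \id + \Ric \owedge h.\]
In particular, $Q(R,I) = \Ric \owedge \id$ and $Q(I) = 2(n-1) \, I$.
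\end{lemma}

\textbf{Proof.}
Let $T = h \owedge \id$. In an orthonormal eigenbasis of $h$, we have $T_{ijkl} = (h_i + h_j) \, (\delta_{ik} \delta_{jl} - \delta_{il} \delta_{jk})$. Therefore
\[Q(R,T)_{ijkl} = (h_i + h_j + h_k + h_l) \, R_{ijkl} + P_{ijkl} - P_{jikl} - P_{ijlk} + P_{jilk},\]
where
\[P_{ijkl} = \sum_{p,q} R_{ipkq} \, T_{jplq} = (R * h)_{ik} \, \delta_{jl} + \Ric_{ik} \, h_{jl} + (h_j + h_l) \, R_{iljk}.\]
The first two terms of $P$ produce $(R * h) \owedge \id + \Ric \owedge h$. The remaining terms of $Q(R,T)_{ijkl}$ add up to $(h_i + h_j + h_k + h_l) \, (R_{ijkl} + R_{iklj} + R_{iljk}) = 0$. \qed \\

For each real number $b$, we define two linear functions of $R$:
\begin{align*}
S_b(R) &= R - b \, \Ric \owedge \id + \frac{b^2}{2} \, \scal \; \id \owedge \id, \\
U_b(R) &= \Ric - b \, \scal \; \id.
\end{align*}
Along the Hamilton ODE, their derivatives are $S_b(Q(R))$ and $U_b(Q(R))$. The following computation is the main step of the paper.

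\begin{proposition}
\label{identities}
Choose an orthonormal basis in which $U_b(R)$ is diagonal, with entries $u_1,\hdots,u_n$, and let $s = \scal(R)$.
\begin{itemize}
\item[(i)] The tensor $D = S_b(Q(R)) - Q(S_b(R))$ is diagonal, and for $i \neq j$
\[\frac{1}{2} \, D_{ijij} = b \, (2 - nb) \, u_i \, u_j + b^2 \, (u_i + u_j + bs)^2.\]
\item[(ii)] If $u_1 = 0$, then
\[\frac{1}{2} \, U_b(Q(R))_{11} = \sum_{p=2}^n S_b(R)_{1p1p} \, u_p.\]
\end{itemize}
\end{proposition}

\textbf{Proof.}
The eigenvalues of $\Ric$ are $\rho_i = u_i + bs$. Write $S_b(R) = R - T$, where $T = h \owedge \id$ and $h = b \, \Ric - \frac{1}{2} \, b^2 s \; \id$. The tensor $T$ is diagonal. For $i \neq j$ we have $T_{ijij} = t_{ij}$, where, for all $i,j$,
\begin{equation}
\label{entries}
t_{ij} = h_i + h_j = b \, (u_i + \rho_j) = b \, (u_i + u_j + bs).
\end{equation}
By (\ref{traces}) and Lemma \ref{product},
\begin{align*}
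S_b(Q(R)) &= Q(R) - 2b \, (R * \Ric) \owedge \id + b^2 \, |\Ric|^2 \; \id \owedge \id, \\
Q(S_b(R)) &= Q(R) - 2 \, (R * h) \owedge \id - 2 \, \Ric \owedge h + Q(T).
\end{align*}
We subtract, using $2 \, R * h = 2b \, R * \Ric - b^2 s \, \Ric$ and $2h - b^2 s \; \id = 2b \, U_b(R)$. The result is
\[D = 2b \, \Ric \owedge U_b(R) + b^2 \, |\Ric|^2 \; \id \owedge \id - Q(T).\]
Since $Q(T) = (T * h) \owedge \id + \Ric(T) \owedge h$, all three terms are diagonal. For $i \neq j$, substituting $\rho_i = u_i + bs$ gives
\[\frac{1}{2} \, D_{ijij} = 2b \, u_i u_j + b^2 s \, (u_i + u_j) + b^2 \, |\Ric|^2 - \frac{1}{2} \, Q(T)_{ijij}.\]
On the other hand, the definition of $Q$ and the relation $t_{ii} + t_{jj} = 2 \, t_{ij}$ yield
\begin{align*}
\frac{1}{2} \, Q(T)_{ijij} &= t_{ij}^2 + \sum_{p \neq i,j} t_{ip} \, t_{jp} = b^2 \sum_{p=1}^n (u_i + \rho_p) \, (u_j + \rho_p) - t_{ij}^2 \\
&= nb^2 \, u_i u_j + b^2 s \, (u_i + u_j) + b^2 \, |\Ric|^2 - t_{ij}^2.
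\end{align*}
This proves (i).

For (ii), formula (\ref{traces}) gives
\[\frac{1}{2} \, U_b(Q(R))_{11} = \sum_{p=1}^n (R_{1p1p} - b\rho_p) \, \rho_p.\]
The coefficients $R_{1p1p} - b\rho_p$ have sum $u_1 = 0$, so the last factor $\rho_p$ may be replaced by $u_p = \rho_p - bs$. The term $p = 1$ then drops out. For $p \geq 2$, we have $R_{1p1p} - b\rho_p = R_{1p1p} - t_{1p} = S_b(R)_{1p1p}$. \qed \\

For comparison, when $0 < b \leq \frac{1}{n}$, the map $S_b$ is the inverse of one of the B\"ohm--Wilking maps, with parameters for which the term involving $|\Ric_0|^2$ in their transformation formula vanishes. Part (i) could also be extracted from that formula. The cones used in \cite{Bohm-Wilking} and \cite{Brendle-Schoen} follow a different curve of parameters and have a different Ricci bound.

For $0 < b \leq \frac{1}{n}$, we define
\begin{align*}
C(b) &= \{R: S_b(R) \succeq 0, \ U_b(R) \geq 0\}, \\
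C^+(b) &= \{R: S_b(R) \succ 0, \ U_b(R) > 0\}.
\end{align*}
Both are convex, $O(n)$-invariant cones. The first is closed and the second is open. Suppose that $b < \frac{1}{n}$ and $R \in C(b)$. Since $\mathrm{tr} \, U_b(R) = (1-nb) \, \scal(R)$, we have $\scal(R) \geq 0$. Moreover,
\begin{equation}
\label{bounds}
R - b^2 \, \scal(R) \, I \succeq 0, \qquad |R| \leq c(n) \, \scal(R).
\end{equation}
The first inequality holds because $t_{ij} \geq b^2 s$ in (\ref{entries}). It shows that all sectional curvatures lie between $0$ and $\scal(R)$, which gives the second.

\begin{corollary}
\label{inward}
Let $0 < b < \frac{1}{n}$, and let $R \in C(b)$ have positive scalar curvature.
\begin{itemize}
\item[(i)] If $K(S_b(R),\pi) = 0$, then $K(S_b(Q(R)),\pi) > 0$.
\item[(ii)] If $S_b(R) \succ 0$ and $U_b(R)(v,v) = 0$ for a unit vector $v \in \mathbb{R}^n$, then $U_b(Q(R))(v,v) > 0$.
\end{itemize}
\end{corollary}

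\textbf{Proof.}
In Proposition \ref{identities}, all $u_i$ are nonnegative and $s > 0$. Hence $D \succ 0$, and (i) follows from Lemma \ref{null.plane}. In (ii), $v$ lies in the kernel of $U_b(R)$, so we may take $e_1 = v$. The numbers $S_b(R)_{1p1p}$, $p \geq 2$, are positive, and $\sum_{p=2}^n u_p = (1-nb) \, s > 0$. Now apply Proposition \ref{identities} (ii). \qed \\

\begin{corollary}
\label{preserved}
For $0 < b < \frac{1}{n}$, the Hamilton ODE preserves $C^+(b)$ and its closure.
\end{corollary}

\textbf{Proof.}
Suppose that a solution $R(t)$ starts in $C^+(b)$ and first leaves it at time $\tau$. Then $R(\tau) \in C(b)$, and $\scal(R(\tau)) \geq \scal(R(0)) > 0$ by (\ref{traces}). A function which is positive before $\tau$ and vanishes at $\tau$ cannot have positive derivative there. So Corollary \ref{inward} (i) gives $S_b(R(\tau)) \succ 0$, and then Corollary \ref{inward} (ii) gives $U_b(R(\tau)) > 0$. This contradicts the choice of $\tau$. The statement for the closure follows from continuous dependence on initial data. \qed

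\section{Construction of a pinching set}

We call a set of curvature tensors admissible if it is closed, convex, $O(n)$-invariant, and preserved by the Hamilton ODE. An admissible set $F$ is a pinching set if, for every $\delta \in (0,1)$, all elements of $F$ outside some bounded set satisfy $K_{\min} \geq \delta \, K_{\max} > 0$. We use the following form of Hamilton's convergence criterion; see \cite{Hamilton2}, Section 5, and, for this formulation, \cite{Brendle-book}, Chapter 5.

\begin{theorem}[Hamilton]
\label{criterion}
Let $(M,g_0)$ be a compact Riemannian manifold of positive scalar curvature, all of whose curvature tensors lie in one pinching set. Then the volume-normalized Ricci flow starting at $g_0$ is defined for all $t \geq 0$ and converges smoothly to a metric of constant positive curvature.
\end{theorem}

Fix a nonempty compact set $X$ of curvature tensors $R \succ 0$, and let $F$ be the intersection of all admissible sets containing $X$. Then $F$ is admissible. We will show that it is a pinching set.

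On $X$ we have $S_0(R) = R \succ 0$ and $U_0(R) = \Ric > 0$. By compactness, $X \subset C^+(b_0)$ for some $b_0 \in (0,\frac{1}{n})$. The closure of $C^+(b_0)$ is admissible by Corollary \ref{preserved}, so $F \subset C(b_0)$. In particular, (\ref{bounds}) holds on $F$ with $b = b_0$.

Let $\Omega$ be the set of all limits of sequences $R_k/\scal(R_k)$, where $R_k \in F$ and $\scal(R_k) \to \infty$. By (\ref{bounds}), every such sequence has a convergent subsequence, and $\Omega$ is a compact subset of $C(b_0) \cap \{\scal = 1\}$. It is nonempty because $\frac{d}{dt} \scal \geq \frac{2}{n} \, \scal^2$ along the ODE. The minimality of $F$ gives a maximum principle on $\Omega$ (compare \cite{Bohm-Wilking}, Section 4).

\begin{lemma}
\label{maximum.principle}
Let $L$ be a compact, $O(n)$-invariant set of linear functionals on the space of curvature tensors, each nonnegative on $\Omega$. Assume that $\ell(Q(R)) > 0$ whenever $\ell \in L$, $R \in \Omega$, and $\ell(R) = 0$. Then each $\ell \in L$ is positive on $\Omega$.
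\end{lemma}

\textbf{Proof.}
Put $\ell_\varepsilon = \ell - \varepsilon \, \scal$. We claim that, if $\varepsilon > 0$ is small enough, then
\begin{equation}
\label{barrier}
\ell \in L, \quad R \in F, \quad \ell_\varepsilon(R) \leq -\frac{1}{\varepsilon} \qquad \Longrightarrow \qquad \ell_\varepsilon(Q(R)) > 0.
\end{equation}
Otherwise there are $\varepsilon_k \to 0$, $\ell^k \in L$, and $R_k \in F$ with $\ell^k_{\varepsilon_k}(R_k) \leq -1/\varepsilon_k$ and $\ell^k_{\varepsilon_k}(Q(R_k)) \leq 0$. The first inequality forces $|R_k| \to \infty$, so $s_k = \scal(R_k) \to \infty$. Along a subsequence, $\ell^k \to \ell \in L$ and $R_k/s_k \to R \in \Omega$. Dividing the two inequalities by $s_k$ and $s_k^2$ respectively, we find $\ell(R) \leq 0$ and $\ell(Q(R)) \leq 0$. This is excluded by the hypotheses.

Fix $\varepsilon$ so small that (\ref{barrier}) holds and that $X$ is contained in
\[F' = \Big \{ R \in F: \ell_\varepsilon(R) \geq -\frac{1}{\varepsilon} \ \text{ for all } \ell \in L \Big \}.\]
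This set is closed, convex, and $O(n)$-invariant, and the ODE preserves it by (\ref{barrier}). By minimality, $F' = F$. Dividing by the scalar curvature and passing to the limit, we obtain $\ell \geq \varepsilon$ on $\Omega$ for all $\ell \in L$. \qed \\

\begin{proposition}
\label{einstein}
Every $R \in \Omega$ satisfies $\Ric = \frac{1}{n} \, \id$.
\end{proposition}

\textbf{Proof.}
The set of $b \in [b_0,\frac{1}{n}]$ with $\Omega \subset C(b)$ is closed and nonempty. Let $b$ be its largest element, and suppose that $b < \frac{1}{n}$. By Corollary \ref{inward} (i), Lemma \ref{maximum.principle} applies to the functionals $R \mapsto K(S_b(R),\pi)$, where $\pi$ ranges over all complex two-planes. Hence $S_b(R) \succ 0$ on $\Omega$. By Corollary \ref{inward} (ii), the lemma now applies to the functionals $R \mapsto U_b(R)(v,v)$, $|v| = 1$. Hence $U_b(R) > 0$ on $\Omega$. As $\Omega$ is compact, both inequalities persist when $b$ is slightly increased, a contradiction.

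Thus $b = \frac{1}{n}$. For $R \in \Omega$, the form $\Ric - \frac{1}{n} \, \id$ is then nonnegative and trace-free, so it vanishes. \qed \\

It remains to deal with the Weyl tensor. We subtract the largest possible multiple of $I$, as Brendle does for Einstein manifolds in \cite{Brendle-Einstein}.

\begin{proposition}
\label{round}
The only element of $\Omega$ is $\frac{1}{n(n-1)} \, I$. Consequently, $F$ is a pinching set.
\end{proposition}

\textbf{Proof.}
Let $\kappa$ be the minimum of $K(R,\pi)$ over all $R \in \Omega$ and all $\pi$. By (\ref{bounds}), $\kappa \geq b_0^2 > 0$. The functionals $R \mapsto K(R,\pi) - \kappa \, \scal(R)$ are nonnegative on $\Omega$, and one of them has a zero there. By Lemma \ref{maximum.principle}, there must be $R \in \Omega$ and $\pi$ such that
\[K(R,\pi) = \kappa, \qquad K(Q(R),\pi) \leq \kappa \, \scal(Q(R)) = \frac{2\kappa}{n}.\]
The last equality uses (\ref{traces}) and Proposition \ref{einstein}. By Lemma \ref{product}, $Q(R,I) = \frac{2}{n} \, I$. Applying Lemma \ref{null.plane} to $R - \kappa I \succeq 0$, we obtain
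\[0 \leq K(Q(R),\pi) - \frac{4\kappa}{n} + 2(n-1) \, \kappa^2 \leq 2\kappa \, \Big ( (n-1) \, \kappa - \frac{1}{n} \Big ).\]
Hence $\kappa \geq \frac{1}{n(n-1)}$. For any element of $\Omega$ and any orthonormal basis, the $n(n-1)$ numbers $R_{ijij}$, $i \neq j$, are at least $\kappa$ and have sum $1$. So they all equal $\frac{1}{n(n-1)}$, which proves the first assertion.

In view of (\ref{bounds}), it follows that $R/\scal(R) \to \frac{1}{n(n-1)} \, I$ as $|R| \to \infty$ in $F$. This proves the second. \qed \\

Let $X$ now be the set of curvature tensors of a compact manifold, taken at all points and in all orthonormal frames. Proposition \ref{round} and Theorem \ref{criterion} give:

\begin{theorem}
\label{complex.convergence}
If $(M,g_0)$ is compact and $R \succ 0$ at every point, then the volume-normalized Ricci flow starting at $g_0$ is defined for all $t \geq 0$ and converges smoothly to a metric of constant positive curvature.
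\end{theorem}

\textbf{Remark.}
Hamilton's original definition of a pinching set in \cite{Hamilton2} asks for a power rate. This is not needed above, but $F$ has that property too. Write $R \in F$ as $R = aI + E$ with $\scal(E) = 0$. Then $\frac{d}{dt} a \geq 2(n-1) \, a^2$ and $Q(R) = a^2 \, Q(I) + 2a \, \Ric(E) \owedge \id + Q(E)$. Since $\frac{1}{n-2} \, \Ric(E) \owedge \id$ is an orthogonal projection of $E$, Proposition \ref{round} gives
\[\frac{1}{2} \, \frac{d}{dt} |E|^2 \leq \big ( 2(n-2) + o(1) \big ) \, a \, |E|^2 \qquad \text{as } a \to \infty.\]
As $(1-\frac{1}{n})(n-1) > n-2$, the ratio $|E|/a^{1-1/n}$ is nonincreasing where $a$ is large. By (\ref{bounds}), it is bounded where $a$ is bounded. So for large $N$ the set $\{R \in F: |E| \leq N a^{1-1/n}\}$ is admissible and contains $X$, and therefore equals $F$.

\section{An algebraic criterion for positive complex sectional curvature}

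To finish, we relate the condition $R \succ 0$ to the hypotheses of the introduction. Both facts below are known; see \cite{Ni-Wolfson}, where an argument of S.T.~Yau and F.~Zheng \cite{Yau-Zheng} is adapted, and \cite{Brendle-Schoen}, Section 4.

\begin{lemma}
\label{frames}
If (\ref{four.frame}) holds for all orthonormal four-frames and all $\lambda,\mu \in [0,1]$, then $R \succ 0$.
\end{lemma}

\textbf{Proof.}
Let $\pi$ be a complex two-plane, and let $(\cdot,\cdot)$ be the complex bilinear extension of the Euclidean inner product. Takagi's factorization states that a complex symmetric bilinear form on a Hermitian space is diagonal, with nonnegative real entries, in some unitary basis. So $\pi$ has a basis $\{z,w\}$ with
\[(z,w) = (z,\bar{w}) = 0, \qquad (z,z) \geq 0, \qquad (w,w) \geq 0.\]
These conditions say that the real and imaginary parts of $z$ and $w$ are mutually orthogonal, and that $|\mathrm{Im} \, z| \leq |\mathrm{Re} \, z|$ and $|\mathrm{Im} \, w| \leq |\mathrm{Re} \, w|$. After rescaling, $z = e_1 + i\mu \, e_2$ and $w = e_3 + i\lambda \, e_4$ for an orthonormal four-frame and some $\lambda,\mu \in [0,1]$. (If an imaginary part vanishes, we complete the frame using $n \geq 4$.) Then
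\[z \wedge w = (e_1 \wedge e_3 - \lambda\mu \, e_2 \wedge e_4) + i \, (\lambda \, e_1 \wedge e_4 + \mu \, e_2 \wedge e_3).\]
Since $R_{1324} - R_{1423} = R_{1234}$, the number $R(z,w,\bar{z},\bar{w})$ equals the left hand side of (\ref{four.frame}). It is a positive multiple of $K(R,\pi)$. \qed \\

\begin{lemma}
\label{quarter}
If $0 < K_{\max} < 4 \, K_{\min}$, then (\ref{four.frame}) holds for all orthonormal four-frames and all $\lambda,\mu \in [-1,1]$.
\end{lemma}

\textbf{Proof.}
Berger's inequality (see \cite{Karcher}) states that $|R_{1234}| \leq \frac{2}{3} \, (K_{\max} - K_{\min})$ in every orthonormal four-frame. Thus $|R_{1234}| < 2 \, K_{\min}$. Since $4 \, |\lambda\mu| \leq (1+\lambda^2)(1+\mu^2)$, the left hand side of (\ref{four.frame}) is at least
\[(1+\lambda^2) \, (1+\mu^2) \, \Big ( K_{\min} - \frac{1}{2} \, |R_{1234}| \Big ),\]
which is positive. \qed \\

\textbf{Proof of Theorems \ref{sphere}, \ref{equivariant}, and \ref{convergence}.}
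Theorem \ref{convergence} follows from Lemma \ref{frames} and Theorem \ref{complex.convergence}. Together with Lemma \ref{quarter}, it implies Theorem \ref{sphere}.

By uniqueness of the Ricci flow on a compact manifold \cite{Hamilton1}, each isometry of the initial metric is an isometry of all later metrics, and hence of their limit $g_\infty$. If $M$ is simply connected, a constant multiple of $g_\infty$ admits an isometry $\Phi$ onto the unit sphere $S^n$. Conjugation by $\Phi$ maps the isometry group of the initial metric homomorphically into $O(n+1)$. This proves Theorem \ref{equivariant}. \qed

\end{document}
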